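\documentclass[runningheads,a4paper]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{stmaryrd}

\newcommand{\Relinf}{\underline{Rel}}
\newcommand{\Col}{\mathit{Col}}
\newcommand{\bang}{{!}}
\newcommand{\tensor}{\otimes}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\dig}{\mathbf{dig}}
\newcommand{\der}{\mathbf{der}}
\newcommand{\contr}{\mathbf{con}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\leaves}{\mathbf{leaves}}

\begin{document}

\mainmatter

\title{A single identity for the\\ inductive-coinductive fixpoint operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A single identity for the inductive-coinductive fixpoint operator}
\institute{}

\maketitle

\begin{abstract}
Grellois and Melli\`es equipped an infinitary, coloured relational model of linear logic with a fixpoint operator~$\Y$, defined by run-trees subject to a parity condition. Their main theorem says that $\Y$ is a Conway operator. We give a short and self-contained proof of it. We let $\Y$ eliminate an arbitrary set of symbols from a system of rules, and show that two successive eliminations amount to one. This yields an identity of which naturality, dinaturality and the diagonal property are special cases. No ordinals, games or induction on the number of colours are needed.

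\medskip
\noindent\textbf{Keywords:} Linear logic, relational semantics, Conway operators, parity conditions, Beki\'c identity.
\end{abstract}

\section{Introduction}

In domain theory, the equational laws of recursion come from the fact that recursion is a \emph{least} fixpoint. This argument is lost when induction and coinduction are mixed, as they are in the model of Grellois and Melli\`es~\cite{infinitary}. There, the fixpoint $\Y(f)$ of a relation~$f$ is read off the leaves of infinite, countably branching trees whose branches satisfy a parity condition. The main result of~\cite{infinitary}, its Theorem~2, is that $\Y$ still obeys the four axioms of a Conway operator. Each axiom compares two different kinds of trees. A direct verification therefore needs four translations, each in two directions, and each keeping track of multiplicities, colours and acceptance.

Most of this work disappears after one small change: we do not require the root of a run-tree to be labelled by one of the unknowns. The definition of $\Y$ then makes sense for any set $R$ of rules and any set $U$ of symbols, and returns a new set of rules $\Y_U(R)$, from whose premises $U$ has been eliminated. The operation can be repeated, and cutting a tree at its nodes outside $U$ shows that
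$$
\Y_V(\Y_U(R)) \quad=\quad \Y_{U\cup V}(R).
$$
In particular, the order of elimination is irrelevant. For a system $a=f(a,b)$, $b=g(a,b)$, with $\star$ denoting substitution, this says that
\begin{equation}\label{eq:main}
\Y_A\big(f\star_B \Y_B(g)\big)\quad=\quad \Y_A(f)\star_B \Y_B\big(g\star_A \Y_A(f)\big).
\end{equation}
Naturality is the case where $g$ depends on neither unknown. Dinaturality is the case where $f$ does not depend on $a$, nor $g$ on $b$. The diagonal property is the case where the first equation is $a=b$. The remaining axiom, the fixpoint property, is obtained by removing the root of a tree.

\paragraph*{Related works.}
The model, the operator and the theorem are due to Grellois and Melli\`es~\cite{infinitary}. The theorem is stated there without proof. It is used in~\cite{relational}, and a counterpart for the finite Scott model appears in~\cite{finitary}. This line of work continues in Grellois' thesis~\cite{thesis} and in~\cite{hopa}. We were unable to consult these last two texts, so our point of comparison is the axiom-by-axiom verification described above. The compositional structure of finite parity games is studied by Watanabe, Eberhart, Asada and Hasuo~\cite{weah} and by Piedeleu~\cite{piedeleu}.

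The ideas that we combine are classical. Solving a system one unknown at a time is Beki\'c's method~\cite{bekic}, and corresponds to the vanishing axiom of traces~\cite{jsv}. Equation~(\ref{eq:main}) equates the first components of the two usual forms of his identity, see~\cite[\S2]{esik}. That Conway operators can be axiomatized around this identity is known from Bloom and \'Esik~\cite{bloom-esik}. The invariance of the parity condition under grouping of letters is an instance of the associativity law of $\omega$-semigroups~\cite{perrin-pin}. Our contribution is to prove elimination directly on run-trees, in a form which also absorbs naturality. We assume none of these results, and no result of~\cite{infinitary}.

\paragraph*{Plan of the paper.}
We describe the model in \S\ref{sec:model}, the Conway axioms in \S\ref{sec:axioms} and the operator in \S\ref{sec:operator}. The proof occupies \S\ref{sec:elimination} and \S\ref{sec:conway}, and \S\ref{sec:conclusion} concludes. The appendix checks that the model is a Seely category.

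\section{The infinitary coloured model}\label{sec:model}

The category $\Relinf$ consists of the sets of cardinality at most $2^{\aleph_0}$ and the relations between them. Its tensor $\tensor$ is the cartesian product of sets, and its categorical product $\with$ is the disjoint union.

Throughout, ``countable'' includes ``finite''. A \emph{multiset} $[a_i]_{i\in I}$ is a countable family, taken up to bijections of the index set. Countable sums of multisets are given by disjoint union of index sets. We fix the colours $\Col=\{1,\dots,N\}$ and write
$$
\bang A\quad=\quad\text{the set of multisets of elements of }\Col\times A.
$$
This is again an object, since $(2^{\aleph_0})^{\aleph_0}=2^{\aleph_0}$. A colour $c$ acts on $\bang A$ by
$$
c\cdot[(c_i,a_i)]_{i\in I}\quad=\quad[(\max(c,c_i),a_i)]_{i\in I}.
$$
The \emph{promotion} $f^\dagger:\bang X\to\bang A$ of a relation $f:\bang X\to A$ is
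\begin{equation}\label{eq:promotion}
f^\dagger\ =\ \Big\{\,\Big(\sum_{i\in I}c_i\cdot w_i,\ [(c_i,a_i)]_{i\in I}\Big)\ \Big|\ (w_i,a_i)\in f\text{ for all }i\in I\,\Big\}.
\end{equation}
The comonad structure is given by
$$
\der_A=\{([(1,a)],a)\mid a\in A\},\qquad \dig_A=(\id_{\bang A})^\dagger,\qquad \bang r=(r\circ\der)^\dagger,
$$
and one has $f^\dagger=\bang f\circ\dig$. The Seely isomorphism $\bang A\tensor\bang B\cong\bang(A\with B)$ is $(u,v)\mapsto u+v$, and we treat it as an identification.

This is the coloured modality $\lightning\circ\Box$ of~\cite{infinitary}, where $\lightning$ forms multisets and $\Box A=\Col\times A$. The distributive law $\lambda$ is not displayed there. It relates $[(c,a_i)]_{i\in I}$ to $(c,[a_i]_{i\in I})$; compare \cite[\S4]{finitary} and the application rule of~\cite{relational}. Indeed, the comultiplication of the composite comonad splits each colour as a maximum, splits the multiset as a sum, and applies $\lambda$ to each summand. It thus relates $\sum_i c_i\cdot w_i$ to $[(c_i,w_i)]_i$, as $\dig$ does.

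\section{Conway operators and substitution}\label{sec:axioms}

Let $\contr_X:\bang X\to\bang X\tensor\bang X$ be the image under $\bang$ of the diagonal of $X$. It relates $w$ to all pairs $(u,v)$ with $w=u+v$. A \emph{Conway operator} is a family of maps
$$
\Y_{X,A}\ :\ \Relinf(\bang X\tensor\bang A,\,A)\ \longrightarrow\ \Relinf(\bang X,\,A)
$$
satisfying the four axioms below. They are the diagrams of \cite[\S3]{infinitary}, with every composite $\bang g\circ\dig$ written as $g^\dagger$.
\begin{itemize}
\item \textbf{Naturality.} For $g:\bang X\to Z$ and $f:\bang Z\tensor\bang A\to A$,
$$\Y_{X,A}\big(f\circ(g^\dagger\tensor\bang A)\big)\ =\ \Y_{Z,A}(f)\circ g^\dagger.$$
\item \textbf{Fixpoint property.} For $f:\bang X\tensor\bang A\to A$,
$$\Y_{X,A}(f)\ =\ f\circ\big(\bang X\tensor\Y_{X,A}(f)^\dagger\big)\circ\contr_X.$$
\item \textbf{Dinaturality.} For $f:\bang X\tensor\bang B\to A$ and $g:\bang X\tensor\bang A\to B$,
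$$\Y_{X,A}(f\star g)\ =\ f\circ\big(\bang X\tensor\Y_{X,B}(g\star f)^\dagger\big)\circ\contr_X,$$
where $f\star g=f\circ(\bang X\tensor g^\dagger)\circ(\contr_X\tensor\bang A)$.
\item \textbf{Diagonal property.} For $h:\bang X\tensor\bang A\tensor\bang A\to A$,
$$\Y_{X,A}\big(\Y_{X\with A,A}(h)\big)\ =\ \Y_{X,A}\big(h\circ(\bang X\tensor\contr_A)\big).$$
\end{itemize}

All our constructions commute with bijective renamings, so we may take $X,Z,A,B$ to be disjoint subsets of one set $S$ of \emph{symbols}. A pair $(w,s)\in\bang S\times S$ is a \emph{rule}. The symbols occurring in $w$ are its \emph{premises}, and $s$ is its \emph{conclusion}. The morphisms $f$ and $g$ above are then sets of rules.

Given sets of rules $R$, $G$ and a subset $U\subseteq S$, the \emph{substitution} of $G$ for the premises of $R$ lying in $U$ is
$$
R\star_U G\ =\ \{\,(u+w,s)\mid (u+v,s)\in R,\ u\in\bang(S\setminus U),\ v\in\bang U,\ (w,v)\in G^\dagger\,\}.
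$$
Substitution preserves unions in $R$, and $R\star_U G=R$ when $R$ has no premise in~$U$.

By the description of $\contr_X$, each composite in the first three axioms is a substitution. Omitting the parameter from the index of $\Y$, these axioms read
\begin{align}
\Y_A(f\star_Z g)\ &=\ \Y_A(f)\star_Z g, \label{eq:nat}\\
\Y_A(f)\ &=\ f\star_A\Y_A(f), \label{eq:fix}\\
\Y_A(f\star_B g)\ &=\ f\star_B\Y_B(g\star_A f). \label{eq:dinat}
\end{align}

\section{Run-trees and the operator $\Y$}\label{sec:operator}

We consider rooted trees whose nodes all have finite depth, with a symbol on each node and a colour on each edge. The \emph{colour} of a finite nonempty path is the greatest colour of its edges. An infinite branch is \emph{accepting} if the greatest colour occurring infinitely often along it is even. A tree is \emph{accepting} if all its infinite branches are.

\begin{definition}
Let $R$ be a set of rules and let $U\subseteq S$. Call a node \emph{active} if it is the root or is labelled in $U$, and an \emph{exit} otherwise. A \emph{$U$-run-tree of $R$} is a countable tree $t$ such that:
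\begin{itemize}
\item the exits have no children;
\item if an active node has label $s$, and its children have labels $s_i$ and are reached by edges of colour $c_i$, for $i\in I$, then $([(c_i,s_i)]_{i\in I},s)\in R$.
\end{itemize}
The multiset $\leaves(t)$ has one element $(c,x)$ for each exit, where $x$ is the label of the exit and $c$ is the colour of the path leading to it from the root. We put
$$
\Y_U(R)\ =\ \{\,(\leaves(t),s)\mid t\text{ an accepting $U$-run-tree of $R$ with root label }s\,\}.
$$
\end{definition}

Note that $\Y_U(R)$ has no premise in $U$, and that its conclusions are among those of $R$. The \emph{inductive-coinductive fixpoint operator} of~\cite{infinitary} is the special case
$$
\Y_{X,A}(f)\ =\ \Y_A(f)\qquad\text{for }f:\bang X\tensor\bang A\to A.
$$
We have only moved the colour of each node to the edge above it.

\begin{remark}
The definition of $\leaves$ spells out two conventions left implicit in~\cite{infinitary}. First, childless nodes labelled in $A$ are not counted, as the type of $\Y_{X,A}(f)$ requires. Second, an exit receives the colour of its whole path, which is how colours propagate in~\cite{relational,finitary}. Keeping only the last colour would contradict the fixpoint property. Indeed, for $A=\{a,b\}$ and
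$$
f\ =\ \{\,([(2,b)],a),\ ([(1,x)],b)\,\},
$$
the only solution of $y=f\star_A y$ relates $a$ to $[(2,x)]$, and not to $[(1,x)]$.
\end{remark}

We use two facts about an infinite sequence of colours. Whether it is accepting does not change if one
\begin{itemize}
\item[(P1)] deletes finitely many initial terms;
\item[(P2)] cuts it into finite nonempty blocks and replaces each block by its maximum.
\end{itemize}
The first is clear. The second holds because, for each colour $c$, infinitely many terms are $\geq c$ exactly when infinitely many blocks have maximum $\geq c$.

\section{Elimination of symbols}\label{sec:elimination}

We decompose run-trees in two ways. The first is to remove the root. Write $R|_U$ for the set of rules of $R$ whose conclusion lies in $U$.

\begin{proposition}\label{prop:root}
$\Y_U(R)=R\star_U\Y_U(R|_U)$. In particular, $\Y_U(R)=R$ when $R$ has no premise in $U$.
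\end{proposition}

\begin{proof}
A $U$-run-tree $t$ of $R$ consists of a rule $(u+[(c_i,s_i)]_{i\in I},s)\in R$ at the root, with $u\in\bang(S\setminus U)$ and all $s_i\in U$, together with a $U$-run-tree $t_i$ of $R|_U$ with root label $s_i$ for each $i$. We have $\leaves(t)=u+\sum_i c_i\cdot\leaves(t_i)$. By (P1), $t$ is accepting if and only if every $t_i$ is. \qed
\end{proof}

The second is to cut the tree at every node labelled outside $U$.

\begin{proposition}\label{prop:cut}
$\Y_V(\Y_U(R))=\Y_{U\cup V}(R)$ for all disjoint $U,V\subseteq S$.
\end{proposition}

\begin{proof}
Let $t$ be a $(U\cup V)$-run-tree of $R$. Mark its root and all its nodes labelled outside $U$. For each marked active node $n$, the \emph{piece} $t_n$ is obtained by descending from $n$ and stopping, on each branch, at the next marked node if there is one. It is a $U$-run-tree of $R$. The \emph{skeleton} $\bar t$ is the tree of marked nodes in which the children of such an $n$ are the exits of $t_n$. Each edge of $\bar t$ carries the colour of the path that it replaces. The exits of $\bar t$, relative to $V$, are those of $t$. Then:
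\begin{itemize}
\item[(a)] the children of $n$ in $\bar t$, with their colours, form the multiset $\leaves(t_n)$;
\item[(b)] $\leaves(\bar t)=\leaves(t)$;
\item[(c)] $t$ is accepting if and only if $\bar t$ and all the pieces are accepting.
\end{itemize}
Here (a) holds by construction, and (b) by associativity of $\max$. For (c), take an infinite branch of $t$. If it has a last marked node $n$, it ends in an infinite branch of $t_n$. Otherwise its marked nodes cut it into finite blocks and form an infinite branch of $\bar t$. Acceptance is unchanged, by (P1) in the first case and (P2) in the second. Every infinite branch of a piece or of $\bar t$ arises in this way, which proves~(c).

So if $t$ is accepting, then $\bar t$ is an accepting $V$-run-tree of $\Y_U(R)$ with the same root label and the same $\leaves$. This proves the inclusion $\supseteq$.

Conversely, let $p$ be an accepting $V$-run-tree of $\Y_U(R)$. Only its root can be labelled in $U$, because $\Y_U(R)$ has no premise in $U$. For each active node $n$ of $p$, choose an accepting $U$-run-tree $t_n$ of $R$ which yields the rule used at~$n$. Choose also a bijection from the exits of $t_n$ to the children of $n$ which preserves labels and sends path colours to edge colours. Glue all the $t_n$ together, identifying the root of $t_n$ with $n$ and its exits with the children of $n$.

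Each edge of $p$ has become a finite path, so the result $t$ is a tree. Apart from the exits of $p$, each node of $t$ is active in exactly one $t_n$ and takes its children from there. Hence $t$ is a $(U\cup V)$-run-tree of $R$, with skeleton $p$ and pieces $t_n$. By (b) and (c), it is accepting and $\leaves(t)=\leaves(p)$. This proves the inclusion $\subseteq$. \qed
\end{proof}

\section{The Conway identities}\label{sec:conway}

The rest of the proof is equational.

\begin{proposition}\label{prop:main}
Let $A,B\subseteq S$ be disjoint. Let $f$ and $g$ be sets of rules with conclusions in $A$ and in $B$ respectively, and with arbitrary premises. Then
\begin{equation*}
\Y_A\big(f\star_B \Y_B(g)\big)\ =\ \Y_A(f)\star_B \Y_B\big(g\star_A \Y_A(f)\big).\tag{\ref{eq:main}}
\end{equation*}
\end{proposition}

\begin{proof}
Proposition~\ref{prop:root} gives $\Y_B(f\cup g)=(f\cup g)\star_B\Y_B(g)$ and $g\star_B\Y_B(g)=\Y_B(g)$. Hence, and by symmetry,
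\begin{align*}
\Y_B(f\cup g)\ &=\ \big(f\star_B\Y_B(g)\big)\ \cup\ \Y_B(g),\\
\Y_A(f\cup g)\ &=\ \Y_A(f)\ \cup\ \big(g\star_A\Y_A(f)\big).
\end{align*}
On each right-hand side, the first term has its conclusions in $A$ and the second in $B$, so each formula can be applied to the result of the other. We find that the left-hand side of~(\ref{eq:main}) is $\Y_A(\Y_B(f\cup g))|_A$, and that its right-hand side is $\Y_B(\Y_A(f\cup g))|_A$. By Proposition~\ref{prop:cut}, both are equal to $\Y_{A\cup B}(f\cup g)|_A$. \qed
\end{proof}

\begin{theorem}[Grellois and Melli\`es]
The inductive-coinductive fixpoint operator $\Y$ is a Conway operator on $(\Relinf,\bang)$.
\end{theorem}

\begin{proof}
\emph{Fixpoint property.} Equation~(\ref{eq:fix}) is Proposition~\ref{prop:root} for $R=f$ and $U=A$.

\smallskip\noindent
\emph{Naturality.} Take $B=Z$. As $g$ has no premise in $A$ or in $Z$, we have $g\star_A\Y_A(f)=g$ and $\Y_Z(g)=g$. So (\ref{eq:main}) is (\ref{eq:nat}).

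\smallskip\noindent
\emph{Dinaturality.} As $f$ has no premise in $A$ and $g$ has none in $B$, we have $\Y_A(f)=f$ and $\Y_B(g)=g$. So (\ref{eq:main}) is (\ref{eq:dinat}).

\smallskip\noindent
\emph{Diagonal property.} Let $B=\{a'\mid a\in A\}$ be a fresh copy of $A$. Let $g:\bang X\tensor\bang A\tensor\bang B\to B$ be $h$ with its last argument and its conclusion renamed into $B$, and let $f=\{([(1,a')],a)\mid a\in A\}$. Then $\Y_A(f)=f$, so (\ref{eq:main}) is
$$
\Y_A\big(f\star_B\Y_B(g)\big)\ =\ f\star_B\Y_B(g\star_A f).
$$
The operation $f\star_B-$ renames conclusions from $B$ to $A$, and the operation $-\star_A f$ renames premises from $A$ to $B$. Thus $f\star_B\Y_B(g)=\Y_{X\with A,A}(h)$, while $g\star_A f$ is the copy over $B$ of $h\circ(\bang X\tensor\contr_A)$. The displayed equation is therefore the diagonal property. \qed
\end{proof}

\section{Conclusion}\label{sec:conclusion}

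The Conway axioms hold for $\Y$ because symbols can be eliminated in any order. The parity condition entered the argument only through (P1) and (P2), so the same proof covers the three other operators of~\cite{infinitary}. With a single colour, rejecting every infinite branch gives the inductive operator, and accepting every infinite branch gives the coinductive one. In both cases (P1) and (P2) are trivial. For the finitary operator one uses finite multisets, and reads ``finite'' for ``accepting'' in \S\ref{sec:elimination}: a tree is finite exactly when its skeleton and all its pieces are.

\section*{Appendix: the Seely structure}

The theorem is phrased in~\cite{infinitary} for a Seely category, in the sense of~\cite{survey}. We check that $(\Relinf,\bang)$ is one, directly from~(\ref{eq:promotion}) and without the axioms of a distributive law. The objects of $\Relinf$ are closed under finite cartesian products and finite disjoint unions. So $\Relinf$ inherits its $\ast$-autonomous structure and its finite products from the category of all sets and relations.

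\paragraph*{The comonad.}
By the standard presentation of a comonad through its extension operation (dual to that of monads in~\cite{manes}), the formulas of \S\ref{sec:model} define a comonad with $f^\dagger=\bang f\circ\dig$ as soon as
$$
\der^\dagger=\id,\qquad \der\circ f^\dagger=f,\qquad (g\circ f^\dagger)^\dagger=g^\dagger\circ f^\dagger.
$$
The first two equations hold because $c\cdot[(1,a)]=[(c,a)]$ and $1\cdot w=w$. For the third, note that membership in~(\ref{eq:promotion}) can be tested on any indexing of the target multiset, since the $w_i$ can be transported along a bijection of index sets. Hence both sides relate $w$ to $[(c_i,b_i)]_{i\in I}$ exactly when there are elements $([(d_{ij},a_{ij})]_{j\in J_i},b_i)\in g$ and $(w_{ij},a_{ij})\in f$ such that $w$ is equal to
$$
\sum_{i\in I}c_i\cdot\sum_{j\in J_i}d_{ij}\cdot w_{ij}\quad=\quad\sum_{i\in I,\ j\in J_i}\max(c_i,d_{ij})\cdot w_{ij}.
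$$

\paragraph*{The Seely isomorphisms.}
The set $\bang\emptyset$ is a singleton, and $m:(u,v)\mapsto u+v$ is a bijection $\bang A\tensor\bang B\to\bang(A\with B)$. It is natural because $\bang r$ acts on a multiset element by element. The diagrams making $\bang$ a symmetric monoidal functor express that $+$ is associative and commutative, with unit $[\,]$.

The last axiom is
$$
\bang\langle\bang\pi_1,\bang\pi_2\rangle\circ\dig_{A\with B}\circ m\quad=\quad m\circ(\dig_A\tensor\dig_B).
$$
Its left-hand side is $\langle\bang\pi_1,\bang\pi_2\rangle^\dagger\circ m$. The relation $\langle\bang\pi_1,\bang\pi_2\rangle$ relates each $u\in\bang A$ to its copy in the left summand of $\bang A\with\bang B$, each $v\in\bang B$ to its copy in the right summand, and nothing else. So, for $u_i\in\bang A$ and $v_j\in\bang B$, both sides relate $(u,v)$ to $[(c_i,u_i)]_i+[(d_j,v_j)]_j$ exactly when $u=\sum_i c_i\cdot u_i$ and $v=\sum_j d_j\cdot v_j$. \qed

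\end{document}
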